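\documentclass{amsart}
\usepackage[T5,T1]{fontenc}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\ac}{\mathcal{A}(G,\mathcal{C})}
\newcommand{\tc}{\mathcal{T}(G,\mathcal{C})}
\newcommand{\zc}{\mathcal{Z}(G)}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{A Short Proof of the Trail Cone Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{colored graphs, alternating trails, cycle cone, even subgraphs, Tutte set}
\subjclass[2020]{05C70, 90C27, 90C57}

\begin{abstract}
Color the edges of a graph red and blue, and call a weighting of the edges
\emph{balanced} when the two colors carry equal weight at every vertex.
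Bhattacharya, Peled and Srinivasan proved that a balanced nonnegative
combination of cycles is a nonnegative combination of closed alternating
trails. We give a one-page proof whose only operation is to exchange the edges
of a closed trail between two even subgraphs. The same proof establishes the
integral version of the theorem, which they conjectured. We also give a short,
separate proof of their theorem that Tutte sets are the only obstructions to
alternating trails between terminals.
\end{abstract}
\maketitle

\section{Introduction and Summary}\label{intro}

Throughout, $G=(V,E)$ is a finite loopless graph, possibly with parallel edges,
and $\cc$ is a coloring of its edges. A \emph{trail} is a walk
\[
(v_0,e_1,v_1,\ldots,e_m,v_m)
\]
with no repeated edge. It is \emph{alternating} when consecutive edges have
different colors; in a closed trail $e_m$ and $e_1$ count as consecutive. We
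write \emph{CAT} for closed alternating trail. The characteristic vector in
$\mathbb{R}^E$ of an edge set, cycle or trail $F$ is denoted by $\chi(F)$.

Suppose that there are two colors, red and blue. A vector in $\mathbb{R}^E$ is
\emph{balanced} when, at each vertex, its sum over the red edges equals its sum
over the blue edges. We are concerned with three cones. The \emph{alternating
cone} $\ac$ consists of the nonnegative balanced vectors. The \emph{cycle cone}
$\zc$ is generated by the characteristic vectors of the cycles of $G$, and the
\emph{trail cone} $\tc$ by those of the CAT's.

Balance alone does not put a nonnegative vector in the trail cone. For example,
take two disjoint triangles, each with two red edges and one blue edge, and join
the two vertices of red degree $2$ by a blue edge. Give this bridge weight $2$
and the other edges weight $1$. The weights are balanced, but no closed trail
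uses the bridge. Bhattacharya, Peled and Srinivasan
\cite[Theorem~4.6]{BPS} (see also \cite{BPS2,B}) showed that membership in the
cycle cone is all that is missing:
\begin{equation}\label{main}
\tc=\ac\cap\zc .
\end{equation}
They also conjectured \cite[Conjecture~1.1]{BPS} that a balanced nonnegative
\emph{integral} combination of cycles is a nonnegative integral combination of
CAT's.

Their proof of (\ref{main}) has three stages. A blossom algorithm produces
obstructions to alternating trails, called Tutte sets. These are used to find
one CAT in a bridgeless graph with two colors at every vertex. An induction over
tight cuts, which also uses Seymour's description \cite{S} of $\zc$ by
inequalities, then completes the argument. Statements like the second one now
have short proofs \cite{N,DLTV}, but these leave the third stage in place.

In Section~\ref{cone} we prove (\ref{main}) with none of the three stages and
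without Seymour's theorem. We write a vector as a sum of even subgraphs so that
the sum of the squares of their imbalances is least. An exchange along one closed
trail shows that all the imbalances are then zero. Since the exchange is
integral, this proves the conjecture too (Theorem~\ref{integral}); we know of no
earlier proof of the conjecture. The closest earlier argument is the pairwise
exchange used by Lassota and Ligthart \cite{LL} to prove a convexity property of
weighted $b$-matchings. We discuss it in Remark~\ref{earlier}.

Tutte sets are of interest in their own right, and in Section~\ref{tutte} we
prove their existence, for any number of colors, without blossoms. That section
plays no part in the proof of (\ref{main}).

We close the introduction with some notation for the case of two colors. The
\emph{imbalance} of $F\subseteq E$ is the vector $b_F\in\mathbb{Z}^V$ given by
\[
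b_F(u)=\#\{\text{red edges of $F$ at $u$}\}-\#\{\text{blue edges of $F$ at $u$}\},
\]
and $\|b_F\|^2=\sum_{u\in V} b_F(u)^2$. The set $F$ is \emph{balanced} when
$b_F=0$. It is \emph{even} when every vertex meets an even number of its edges
or, equivalently, when all entries of $b_F$ are even. The empty set is both
balanced and even. Symmetric difference is denoted by $\sd$.

\section{Balanced Sums of Cycles and the Trail Cone}\label{cone}

In this section the colors are red and blue. Suppose that at each vertex we split
the incident edges of an even set $F$ into pairs. If we always leave a vertex by
the mate of the edge by which we entered it, we trace out a partition of $F$ into
closed trails. We call this \emph{following the pairs}. The first lemma is
classical; for part (ii) see Kotzig \cite{K}.

\begin{lemma}\label{split}
\begin{enumerate}
\item[(i)] An even set is a disjoint union of edge sets of cycles.
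\item[(ii)] A set is balanced if and only if it is a disjoint union of edge sets
of CAT's.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nonempty even set has no vertex of degree $1$, so it contains a cycle.
Remove the cycle and repeat.

(ii) Each passage of a CAT through a vertex uses one edge of each color.
Conversely, given a balanced set, pair red edges with blue edges at every vertex
and follow the pairs.
\end{proof}

The next lemma is the exchange step.

\begin{lemma}\label{exchange}
Let $F$ and $F'$ be even sets with $b_F(v)-b_{F'}(v)\geq 4$ for some vertex $v$.
Then there are even sets $H$ and $H'$ such that
\[
\chi(H)+\chi(H')=\chi(F)+\chi(F')
\quad\text{and}\quad
\|b_H\|^2+\|b_{H'}\|^2<\|b_F\|^2+\|b_{F'}\|^2 .
\]
\end{lemma}

\begin{proof}
Put $D=F\sd F'$ and $d=b_F-b_{F'}$. Call an edge of $D$ \emph{positive} if it is
a red edge of $F$ or a blue edge of $F'$, and \emph{negative} otherwise. Then
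$d(u)$ is the number of positive edges at $u$ minus the number of negative ones.

At each vertex $u$, pair positive edges with negative edges for as long as
possible. There remain $|d(u)|$ edges, all with the sign of $d(u)$. As $d(u)$ is
even, we can pair these among themselves. Follow the pairs, and cut the resulting
closed trails at each visit to $v$. Every edge of $D$ at $v$ is now one of the
two end edges of exactly one piece. Since $d(v)>0$, some piece has two positive
end edges. Let $Q$ be its edge set, and let $q(u)$ be the number of positive
edges of $Q$ at $u$ minus the number of negative ones. Then $q(v)=2$. For
$u\neq v$, the edges of $Q$ at $u$ form a union of pairs, so $q(u)$ is even and
lies between $0$ and $d(u)$, inclusive.

Move each edge of $Q$ from the one of $F,F'$ that contains it to the other. That
is, let $H=F\sd Q$ and $H'=F'\sd Q$. The sum of the characteristic vectors is
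unchanged, and by the choice of signs
\[
b_H=b_F-q,\qquad b_{H'}=b_{F'}+q .
\]
Hence $H$ and $H'$ are even, and
\[
\|b_F\|^2+\|b_{F'}\|^2-\|b_H\|^2-\|b_{H'}\|^2
=2\sum_{u\in V}q(u)\bigl(d(u)-q(u)\bigr).
\]
Every term on the right is nonnegative. The term for $v$ is positive, because
$q(v)=2$ and $d(v)\geq4$.
\end{proof}

We can now prove the conjecture of \cite{BPS}.

\begin{thm}\label{integral}
A vector $y\in\mathbb{N}^E$ is a nonnegative integral combination of
characteristic vectors of CAT's if and only if it is balanced and is a
nonnegative integral combination of characteristic vectors of cycles.
\end{thm}

\begin{proof}
Necessity follows from Lemma~\ref{split}. For sufficiency, write
\[
y=\chi(F_1)+\cdots+\chi(F_k)
\]
with $F_1,\ldots,F_k$ even, which is possible since cycles are even. Choose such
an expression with $\sum_i\|b_{F_i}\|^2$ least. Suppose that some $b_{F_i}(v)$ is
nonzero. The numbers $b_{F_1}(v),\ldots,b_{F_k}(v)$ are even, and their sum is
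zero because $y$ is balanced. So one of them is at least $2$ and another is at
most $-2$. Lemma~\ref{exchange}, applied to the corresponding two sets,
contradicts our choice. Thus every $F_i$ is balanced, and Lemma~\ref{split}(ii)
splits it into CAT's.
\end{proof}

\begin{thm}[Bhattacharya, Peled and Srinivasan]\label{trailcone}
Every graph $G$ with a red-blue edge coloring $\cc$ satisfies
\[
\tc=\ac\cap\zc .
\]
\end{thm}

\begin{proof}
Lemma~\ref{split} gives $\tc\subseteq\ac\cap\zc$. Conversely, a vector of
$\ac\cap\zc$ has the form $\sum_Z\alpha_Z\chi(Z)$, where $Z$ runs over the edge
sets of the cycles of $G$ and
\[
\alpha\geq0,\qquad \sum_Z\alpha_Z\,b_Z=0 .
\]
This homogeneous system has integer coefficients, so its cone of solutions is
generated by integral solutions. For an integral solution,
$\sum_Z\alpha_Z\chi(Z)$ lies in $\tc$ by Theorem~\ref{integral}. The same is
therefore true for every solution.
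\end{proof}

\begin{remark}
Seymour \cite{S} proved that $x\in\zc$ if and only if $x\geq0$ and
$x(e)\leq\sum_{f\in D-e}x(f)$ for every cut $D$ and every $e\in D$. As in
\cite{BPS}, Theorem~\ref{trailcone} then shows that these inequalities and the
balance equations define the trail cone.
\end{remark}

\begin{remark}\label{earlier}
Exchanging trails in the symmetric difference of two subgraphs is a standard
device of matching theory. Kobayashi \cite{Ko} abstracted it into the notion of a
strongly base orderable jump system, which also has a weighted version. Lassota
and Ligthart \cite{LL} proved that the functions of this weighted class are
convex on each coset of $2\mathbb{Z}^V$. They combine several of Kobayashi's
steps into one even step that brings two points closer together, and they apply
this repeatedly to the points of a convex combination. Lemma~\ref{exchange} and
its use in Theorem~\ref{integral} rest on the same principle. Here the even step
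is read directly from a pairing, and we keep track of the subgraphs themselves,
which is what gives the integral statement.

The two settings are linked as follows. If $R$ is the set of red edges, then $F$
is balanced exactly when $F\sd R$ has the same degrees as $R$. By this
translation one could also deduce Theorem~\ref{trailcone} from the results of
\cite{Ko,LL} and a separation argument, or from the description of the
$f$-factor polytope by Edmonds and Johnson \cite{EJ}. Either route leaves the
substance of the proof inside the quoted theorems.
\end{remark}

\section{Tutte Sets in an Edge-Colored Graph}\label{tutte}

We now allow any number of colors and fix a set $S\subseteq V$ of
\emph{terminals}. The following notion is that of \cite[Definition~2.1]{BPS}.

\begin{definition}\label{tutteset}
Let $A\subseteq V-S$, and let each $v\in A$ be given a color $c(v)$. An edge is
\emph{mismatched} when it has an endpoint in $A$ and its color differs from
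$c(v)$ for each of its endpoints $v\in A$. The set $A$ is a \emph{Tutte set} when
the colors $c(v)$ can be chosen so that
\begin{enumerate}
\item[(i)] no component of $G-A$ contains two terminals;
\item[(ii)] no mismatched edge meets a component of $G-A$ that contains a
terminal;
\item[(iii)] at most one mismatched edge meets any other component of $G-A$;
\item[(iv)] no mismatched edge joins two vertices of $A$.
\end{enumerate}
\end{definition}

To find a Tutte set, we drop the requirement of alternation at as many vertices
as possible. This is modeled on Lov\'asz's proof \cite{L} of Tutte's $1$-factor
theorem, in which as many edges as possible are added.

Say that a trail $(v_0,e_1,\ldots,e_m,v_m)$ \emph{alternates on $A$} when
$\cc(e_i)\neq\cc(e_{i+1})$ whenever $0<i<m$ and $v_i\in A$. Call
$A\subseteq V-S$ \emph{blocking} when no trail between distinct terminals
alternates on $A$.

Suppose that $A$ is a minimal blocking set. For each $v\in A$, some trail $T_v$
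between distinct terminals alternates on $A-v$. It must visit $v$, and after
deleting the part between its first and last visits we may assume that it does so
only once. Since $A$ is blocking, the two edges of $T_v$ at $v$ have the same
color. We take this color as $c(v)$. Call a trail \emph{rooted} when it starts at
a terminal and alternates on $A$. Cutting $T_v$ at $v$ gives two edge-disjoint
rooted trails from distinct terminals to $v$.

The proof of the next lemma uses a standard translation of trails into
alternating paths of a matching (see, for instance, \cite{N}). It also uses
Berge's observation \cite{Be} that a matching is maximum if and only if it has no
augmenting path.

\begin{lemma}\label{arrive}
Let $A$ be a minimal blocking set. A rooted trail can arrive at a vertex $v\in A$
only by an edge of color $c(v)$.
\end{lemma}

\begin{proof}
Form a graph $K$ whose nodes are the terminals and the pairs $(e,u)$, where $u$
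is an endpoint of $e\in E$. Join
\begin{itemize}
\item $(e,u)$ to $(e,w)$, for each edge $e$ with endpoints $u$ and $w$;
\item $(e,u)$ to $(f,u)$ for $e\neq f$, unless $u\in A$ and $\cc(e)=\cc(f)$;
\item each terminal $s$ to all the nodes $(e,s)$.
\end{itemize}
The edges of the first kind form a matching $M_0$ that exposes exactly the
terminals. Its augmenting paths correspond to the trails between distinct
terminals that alternate on $A$. Hence $M_0$ is a maximum matching. Likewise, a
rooted trail that arrives at $v$ by an edge $g$ gives an $M_0$-alternating path
of even length from a terminal to the node $z=(g,v)$. Switching $M_0$ along this
path yields a maximum matching $N$ that exposes $z$. The two halves of $T_v$ give
two disjoint paths of this kind, and hence a maximum matching $M$ that exposes
both $a=(e,v)$ and $a'=(e',v)$, where $e$ and $e'$ are the edges of $T_v$ at $v$.

Suppose that $\cc(g)\neq c(v)$. Then $z$ is adjacent in $K$ to both $a$ and $a'$.
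The component of $M\sd N$ containing $a$ is a path $P$ starting at $a$. Its
length is even (possibly zero), because both matchings are maximum. If $z$ is not
on $P$, then $N\sd P$ exposes $a$ and $z$. If $z$ is on $P$, then it is the other
end of $P$; in this case $a'$ is not on $P$, and $M\sd P$ exposes $a'$ and $z$.
Either way a maximum matching exposes two adjacent nodes, which is impossible.
\end{proof}

\begin{thm}[Bhattacharya, Peled and Srinivasan]\label{reach}
There is no alternating trail between distinct terminals if and only if there is
a Tutte set.
\end{thm}

\begin{proof}
Suppose that there is no such trail. Every trail between distinct terminals has a
subtrail that joins distinct terminals and has no terminal as an internal vertex.
Hence $V-S$ is blocking. Let $A$ be a minimal blocking set, colored as above. By
Lemma~\ref{arrive},
\begin{equation}\label{never}
\text{no rooted trail arrives at a vertex of $A$ by a mismatched edge.}
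\end{equation}
On the other hand, every mismatched edge $e$ lies on a rooted trail. Indeed, let
$v\in A$ be an endpoint of $e$; a half of $T_v$ either contains $e$ or can be
extended by $e$. Together with (\ref{never}), this proves condition (iv).

Let $H$ be a component of $G-A$. Every path in $H$ alternates on $A$, which
proves (i). If (ii) failed for $H$, a path in $H$ from the terminal, followed by
the mismatched edge, would violate (\ref{never}). Finally, suppose that $H$ has
no terminal and meets two mismatched edges. Then some rooted trail reaches $H$;
stop it at its first vertex in $H$. Only its last edge meets $H$, so one of the
two mismatched edges is still unused. Continuing through $H$ by a path and
leaving by that edge violates (\ref{never}). This proves (iii), so $A$ is a Tutte
set.

Conversely, let $A$ be a Tutte set, and suppose that an alternating trail between
distinct terminals makes $k$ visits to $A$. By (i), $k\geq1$. The visits cut the
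trail into $k+1$ segments. Each segment has an end at some $v\in A$ where its
edge has color $c(v)$. This holds by (ii) for the first and last segments, by
(iv) for an edge inside $A$, and by (ii) and (iii) for a segment that enters and
leaves a component of $G-A$. But the trail is alternating, so each of the $k$
visits supplies at most one such end, a contradiction.
\end{proof}

\begin{remark}
Edmonds' matching algorithm \cite{E}, run on the graph $K$, either shows that a
given set $A\subseteq V-S$ is blocking or returns a trail showing that it is not.
Start with $A=V-S$. If this set is not blocking, we obtain an alternating trail
between distinct terminals. Otherwise, try to delete each vertex from $A$ in
turn. Supersets of blocking sets are blocking, so one pass leaves a minimal
blocking set, which is a Tutte set. This takes polynomial time. Unlike the
algorithm of \cite{BPS}, it calls a matching algorithm as a subroutine, and it
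does not produce their Gallai--Edmonds type decomposition.
\end{remark}

We end with a question. Seymour \cite{S} conjectured that every vector of $\zc$
with even integer entries is a sum of cycles, and it was asked in \cite{BPS} how
this is related to the conjecture on CAT's. Theorem~\ref{integral} proves the
latter unconditionally. Combined with it, Seymour's conjecture would imply that
every vector of $\tc$ with even integer entries is a sum of CAT's. Does this
statement in turn imply Seymour's conjecture?

\end{document}
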